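\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Differential Equations Driven by Log-Concave Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gaussian process with independent components lifts to a rough path when its
covariance has finite $\rho$-variation with $\rho<2$. We show that the existence
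of the lift, the convergence of Karhunen-Loeve approximations and the support
theorem all extend to log-concave processes, under the same condition on the
covariance. The support is the closure of the lift of an explicit convex subset
of the Cameron-Martin space. The law need not be quasi-invariant under any
translation: a Brunn-Minkowski coupling replaces the Cameron-Martin theorem.

For the existence of the lift, independence can be dropped as well. The iterated
integrals of dyadic approximations then converge at a geometric rate if and only
if their expectations do. Finally, the support theorem fails immediately beyond
$\rho=2$, even for Gaussian signals which do have a lift.
\end{abstract}

\section{Introduction}

Let $X=(X^1,\dots,X^d)$ be a continuous, centered process on $[0,1]$, started at
zero. Write $X^{(n)}$ for its piecewise linear interpolation at the multiples of
$2^{-n}$, and $\X^{(n)}=S_3(X^{(n)})$ for the iterated integrals of $X^{(n)}$ up
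to order three. If $\X^{(n)}$ converges in the space $\cC^\alpha$ of geometric
$\alpha$-H\"older rough paths, $\alpha>1/4$, the limit $\X$ is called the
\textit{natural lift} of $X$. Lyons' theory \cite{Ly} then solves every equation
\begin{equation}\label{rde}
dY=V(Y)\,d\X,\qquad V=(V_1,\dots,V_d),\quad V_i\in C_b^4,
\end{equation}
and the solution is a continuous function of $\X$.

The standard hypothesis concerns second moments only. For a scalar covariance
function $R$, let $R(J\times J')$ be its increment over a rectangle. For a step
function $f=\sum f_k1_{J_k}$ put $|f|_R^2=\sum f_kf_l\,R(J_k\times J_l)$. We fix
\begin{equation*}
\rho\in[1,2),\qquad \gamma=\frac1{2\rho},\qquad \alpha\in(1/4,\gamma),
\end{equation*}
and consider covariances such that, for all $s<t$,
\begin{equation}\label{R}
|R|_{\rho\text{-var};[s,t]^2}:=\sup_{D,D'}\Big(\sum_{J\in D,\,J'\in D'}
|R(J\times J')|^\rho\Big)^{1/\rho}\le|t-s|^{2\gamma},
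\end{equation}
where $D,D'$ are dissections of $[s,t]$. Up to a constant, fractional Brownian
motion with Hurst parameter $\gamma$ is an example. A covariance whose
$\rho$-variation is bounded by a general 2D control is brought to this form by a
deterministic time change, and the results below then hold in
$1/\alpha$-variation topology. We start from the following result of Friz and
Victoir.

\begin{theorem}[\cite{FV1,FV2}]\label{known}
Let $X$ be Gaussian, with independent components whose covariances satisfy
(\ref{R}) up to a constant. Then the natural lift exists as a limit in every
$L^q$, and the lifted Karhunen-Loeve approximations converge to it in the same
sense.
\end{theorem}

In \cite{FV2} this leads to a description of the support of $\X$ as the closure
of the lifted Cameron-Martin space. The arguments use Wick's formula, the
independence of the Karhunen-Loeve coefficients and the Cameron-Martin theorem.
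We shall see that convexity can replace all three.

Call $X$ \textit{log-concave} if each of its finite-dimensional distributions has
a log-concave density on some affine subspace \cite{Bo}. This class contains
Gaussian processes, their restrictions to convex sets, their Gibbs perturbations
by convex potentials, and random series with uniform or exponential
coefficients. It is closed under linear maps and weak limits. Our only
quantitative assumption is that, for some $R$ as in (\ref{R}),
\begin{equation}\label{cov}
\E\Big(\int f\,dX^i\Big)^2\le K|f|_R^2\qquad\text{for all step functions $f$ and
all $i$.}
\end{equation}
This is weaker than the covariance condition of Theorem \ref{known}, where $R$
may be taken to be a multiple of the sum of the covariances.

Let $\mathcal L_i$ be the closed span in $L^2$ of the variables $X^i_t$. The
Cameron-Martin space $\cH_i$ consists of the paths $h_t=\E[\tilde hX^i_t]$ with
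$\tilde h\in\mathcal L_i$, and $\langle g,h\rangle=\E[\tilde g\tilde h]$. We
define the \textit{Cameron-Martin body} $\cK=\cK_1\times\dots\times\cK_d$, a
closed convex subset of $\cH=\cH_1\times\dots\times\cH_d$, by
\begin{equation*}
\cK_i=\big\{h\in\cH_i:\ \langle g,h\rangle\le\esssup\tilde g\ \text{ for all }
g\in\cH_i\big\}.
\end{equation*}
For Gaussian processes $\cK=\cH$. Elements of $\cH$ have finite $\rho$-variation,
so $S_3(h)$ is defined by Young integration.

\begin{theorem}\label{main}
Let $X$ be log-concave with independent components, and assume (\ref{cov}).
\begin{enumerate}
\item[(i)] $\X^{(n)}$ converges in $\cC^\alpha$, almost surely and in every
$L^q$. The limit satisfies $\E\exp(\eta\|\X\|_\alpha)<\infty$ for some $\eta>0$.

\item[(ii)] For any orthonormal bases $(h^i_k)_k$ of the spaces $\cH_i$, the
lifts of $(\sum_{k\le N}\tilde h^i_kh^i_k)_{i\le d}$ converge to $\X$ in every
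$L^q$. So do the natural lifts of $(\E[X^i|\mathcal F^i_N])_{i\le d}$, for any
filtrations $\mathcal F^i_N\uparrow\sigma(X^i)$.

\item[(iii)] The support of the law of $\X$ in $\cC^\alpha$ is
\begin{equation*}
\supp\X=\overline{S_3(\cK)}.
\end{equation*}
\end{enumerate}
\end{theorem}

Part (iii) gives a Stroock-Varadhan theorem for (\ref{rde}) in which the controls
are constrained to the convex set $\cK$. It applies to signals which have neither
a Markov property nor a single direction of quasi-invariance. To reach a point
$h\in\cK$ we average many copies of the signal. For independent copies, the law
of the average is typically singular with respect to the law of $X$. We couple
the copies so that it becomes absolutely continuous. Nothing is then known about
the average except bounds on the moments of its linear functionals, and the main
estimate of Section 2 shows that such bounds suffice to control the lift.

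When the components are dependent, even the mean of L\'evy's area can diverge.
For log-concave signals the means are the only obstruction. Here
$\varrho_\beta$ is the $\beta$-H\"older rough path distance, recalled below.

\begin{theorem}\label{dependent}
Let $X$ be log-concave, with arbitrarily dependent components, and assume
(\ref{cov}). The following are equivalent.
\begin{enumerate}
\item[(a)] For some $\beta>1/4$, $\E\,\varrho_\beta(\X^{(n+1)},\X^{(n)})$ decays
geometrically in $n$.
\item[(b)] For some $\beta>1/4$, $\varrho_\beta(\E\X^{(n+1)},\E\X^{(n)})$ decays
geometrically in $n$.
\end{enumerate}
If $X$ and $-X$ have the same law and the components are uncorrelated, then both
hold, and so do part (i) and the first assertion of part (ii) of Theorem
\ref{main}.
\end{theorem}

The condition $\rho<2$ cannot be relaxed in Theorem \ref{known}, because
fractional Brownian motion with Hurst parameter $1/4$ has no natural lift
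\cite{CQ}. One might still expect the support theorem to hold whenever both of
its sides make sense. It does not.

\begin{theorem}\label{counter}
There is a continuous centered Gaussian process in $\R^2$, with independent
components, which has the following properties. Its covariance has finite
$r$-variation for all $r>2$, and its Cameron-Martin paths have finite
$r$-variation for all $r>4/3$. For $4<p<5$, the lifts $S_4(X^{(n)})$ converge
almost surely in $p$-variation. The support of the limit is disjoint from
$\overline{S_4(\cH)}$.
\end{theorem}

We do not determine the support for dependent components, and we leave open
whether such a counterexample exists with a covariance of finite $2$-variation.

Natural lifts of Gaussian processes go back to Coutin and Qian \cite{CQ}; see
\cite{FV1,FGGR,GK} for general criteria. The construction of lifts from a
Poincar\'e inequality is due to Linares, Otto, Tempelmayr and Tsatsoulis
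\cite{LOTT} in the setting of regularity structures, and was brought to Gaussian
rough paths by Gassiat and Klose \cite{GK}. Theorem \ref{dependent} uses this
idea, with the inequality supplied by Klartag's bound \cite{Kl} in the
Kannan-Lov\'asz-Simonovits problem. Lifts of quantized Brownian motion, a case
of approximation by nonlinear conditioning, are studied in \cite{PS}.

The rough path proof of the support theorem of \cite{SV} is due to Ledoux, Qian
and Zhang \cite{LQZ}. Gaussian versions are in \cite{FP,FV2} and
\cite[Section 15.8]{FVb}. Bellingeri, Gassiat and Nouaille \cite{BGN} recently
obtained a criterion for full support of Gaussian rough paths from the density of
orbits under Young translation. See \cite{CO} for Markovian rough paths and
\cite{HS} for singular equations with Gaussian noise. These support theorems rest
on quasi-invariance or on the Markov property.

\subsection{Notations}

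For an interval $J=[s,t]$ we write $|J|=t-s$ and $x_J=x_{s,t}=x_t-x_s$. For a
word $w$ in the letters $1,\dots,d$, of length $|w|$, the corresponding iterated
integral over $J$ is denoted by $\mathbf x^w_J$. We set
\begin{equation*}
\varrho_\alpha(\mathbf x,\mathbf y)=\max_{1\le|w|\le3}\sup_J
\frac{|\mathbf x^w_J-\mathbf y^w_J|}{|J|^{\alpha|w|}},\qquad
\|\mathbf x\|_\alpha=\max_{1\le|w|\le3}\sup_J
\frac{|\mathbf x^w_J|^{1/|w|}}{|J|^\alpha}.
\end{equation*}
The first formula makes sense for any families indexed by $(w,J)$, such as the
expectations in Theorem \ref{dependent}. The Polish space $\cC^\alpha$ is the
$\varrho_\alpha$-completion of the lifts of Lipschitz paths started at zero. For
a continuous path $x$ of finite $\rho$-variation, the iterated integrals of
$x^{(n)}$ converge to the Young integrals, so a natural lift of $x$ can only be
$S_3(x)$. We refer to \cite{FVb} for these facts.

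The norm of $L^q(\mathbb P)$ is $\|\cdot\|_q$, and $|\cdot|_{\ell^r}$ is the
entrywise norm of a vector or matrix. A dyadic interval is one of the form
$[k2^{-m},(k+1)2^{-m}]$. The positive constants $C$ and $\theta$ may change from
line to line. They depend only on $d,\rho,\alpha$ and on the constants $M,\kappa$
introduced below.

\section{Natural Lifts and Karhunen-Loeve Approximations}

Let $R$ satisfy (\ref{R}). We call a continuous real process $Y$, started at
zero, \textit{dominated} (by $R$, with constant $M$) if
\begin{equation}\label{dom}
\Big\|\int f\,dY\Big\|_q\le Mq\,|f|_R\qquad\text{for all step functions $f$ and
all }q\ge2 .
\end{equation}
In particular $\|Y_J\|_q\le Mq|J|^\gamma$. The process need not be centered.

By Borell's lemma \cite{Bo}, a real log-concave variable satisfies
$\|\xi\|_q\le cq\|\xi\|_2$ with a universal $c$. Hence the components of a
log-concave process satisfying (\ref{cov}) are dominated. By the Cauchy-Schwarz
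inequality, every $h\in\cH_i$ is dominated as a deterministic process, with
constant $\sqrt K|h|_{\cH_i}$. Domination is preserved by conditional
expectations, and by convex combinations of processes under any coupling.

\subsection{Estimates for Real-Valued Signals}

In this subsection $I=[s,t]$ is a dyadic interval of length $2^{-m}$, and
$n\ge m$. We put $t_k=s+k2^{-n}$ and call $[t_k,t_{k+1}]$, $0\le k<2^{n-m}$, the
$k$-th cell. Let $\cD_r$ be the set of dyadic subintervals of $I$ of length
$2^{-r}$. The left and right halves of $L\in\cD_r$, taken without their right
endpoints, are denoted by $L^-$ and $L^+$. The binary expansion of $k$ gives, for
any function $y$ on the points $t_k$,
\begin{equation}\label{binary}
y_{s,t_k}=\sum_{r=m}^{n-1}\sum_{L\in\cD_r}y_{L^-}1_{L^+}(t_k).
\end{equation}

\begin{lemma}\label{key}
Let $Y,Z$ be dominated, with any joint law, and let $J_k,J'_k,J''_k$ be
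subintervals of the $k$-th cell. Let $v=(v_k)$ be one of the vectors
\begin{equation*}
(Z_{J_k})_k,\qquad (Y_{J'_k}Z_{J_k})_k,\qquad (Y_{s,t_k}Z_{J_k})_k ,
\end{equation*}
and let $e\in\{1,2\}$ be its number of factors. Then $g=\sum_kv_k1_{J''_k}$
satisfies
\begin{equation*}
\big\||g|_R\big\|_q\le Cq^e|I|^{(e+1)\gamma}2^{-\theta(n-m)},\qquad q\ge2 .
\end{equation*}
\end{lemma}

\begin{proof}
Fix a random variable $D\ge0$ of norm at most one in the dual of $L^{q/2}$, so
that $\E[D\xi^2]\le\|\xi\|_q^2$ for every $\xi$. It is enough to bound
$\E[D|g|_R^2]$ uniformly in $D$. For a random vector $v$ put
\begin{equation*}
A_{kl}=\E[Dv_kv_l],\qquad [v]=|A|_{\ell^2}^{1/2}.
\end{equation*}
Thus $[v]$ is the Schatten $4$-norm of the operator
$T:a\mapsto\langle a,v\rangle\in L^2(D\,d\mathbb P)$, and it satisfies the
triangle inequality. It has two further properties.
\begin{enumerate}
\item[(P1)] If $B$ is symmetric and
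$\|\langle a,v\rangle\|_q^2\le\langle a,Ba\rangle$ for all $a$, then
$[v]^2\le|B|_{\ell^2}$. Indeed $0\le A\le B$, so that
$\mathrm{tr}A^2\le\mathrm{tr}AB\le|A|_{\ell^2}|B|_{\ell^2}$. This is the argument
of \cite[Lemma 3]{FV2}.

\item[(P2)] If $v=\sum v^L$, where the $v^L$ are carried by disjoint sets of
coordinates, then $[v]^2\le\sum[v^L]^2$. Indeed $[v]^2$ is the Hilbert-Schmidt
norm of $TT^*=\sum_kv_k\otimes v_k$.
\end{enumerate}
We claim that
\begin{equation}\label{schatten}
[v]\le Cq^e|I|^{e\gamma}.
\end{equation}
For the first vector, use (P1) with $B=(Mq)^2(R(J_k\times J_l))_{kl}$, together
with $|B|_{\ell^2}\le|B|_{\ell^\rho}$ and (\ref{R}). For the second, (P2) and
$4\gamma>1$ give
\begin{equation*}
[v]^2\le\sum_k\|v_k\|_q^2\le Cq^42^{n-m}2^{-4\gamma n}\le Cq^4|I|^{4\gamma}.
\end{equation*}
For the third, (\ref{binary}) gives $v=\sum_r\sum_{L\in\cD_r}v^L$ with
$v^L_k=Y_{L^-}Z_{J_k}1_{L^+}(t_k)$. The factor $Y_{L^-}$ does not depend on $k$.
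By H\"older's inequality and (\ref{dom}),
\begin{equation*}
\|\langle a,v^L\rangle\|_q\le Cq^2|L|^\gamma\,
\Big|\sum_{t_k\in L^+}a_k1_{J_k}\Big|_R .
\end{equation*}
Hence $[v^L]^2\le Cq^4|L|^{4\gamma}$ by (P1), and (P2) yields
\begin{equation*}
\Big[\sum_{L\in\cD_r}v^L\Big]^2\le Cq^4|I|^{4\gamma}2^{-(4\gamma-1)(r-m)}.
\end{equation*}
We take square roots and sum over $r$ to obtain (\ref{schatten}).

In all three cases we also have
\begin{equation*}
|A|_{\ell^\infty}\le\max_k\|v_k\|_q^2\le Cq^{2e}|I|^{2e\gamma}2^{-2\gamma(n-m)}.
\end{equation*}
Let $\rho'>2$ be conjugate to $\rho$, so that $1-2/\rho'=4\gamma-1$. Then
\begin{equation*}
\E[D|g|_R^2]=\sum_{k,l}A_{kl}R(J''_k\times J''_l)
\le|A|_{\ell^{\rho'}}|I|^{2\gamma}
\le|A|_{\ell^2}^{2-4\gamma}|A|_{\ell^\infty}^{4\gamma-1}|I|^{2\gamma}.
\end{equation*}
This proves the lemma with $\theta=\gamma(4\gamma-1)$.
\end{proof}

For real paths $x,y,z$ define
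\begin{equation*}
\Delta(x,y,z)=\int_{s<u_1<u_2<u_3<t}\Big(dx^{(n+1)}_{u_1}dy^{(n+1)}_{u_2}
dz^{(n+1)}_{u_3}-dx^{(n)}_{u_1}dy^{(n)}_{u_2}dz^{(n)}_{u_3}\Big),
\end{equation*}
and define $\Delta(y,z)$ in the same way with double integrals. Both
interpolations have the same increment over $I$. Therefore
$\Delta(x,x)=\Delta(x,x,x)=0$, and the shuffle identity reads
\begin{equation}\label{shuffle}
x_I\,\Delta(y,z)=\Delta(x,y,z)+\Delta(y,x,z)+\Delta(y,z,x).
\end{equation}

\begin{lemma}\label{middle}
Let $Y,Z,W$ be dominated, with $W$ independent of $(Y,Z)$. For $q\ge2$,
\begin{equation*}
\|\Delta(Y,W)\|_q\le C(q|I|^\gamma)^22^{-\theta(n-m)},\qquad
\|\Delta(Y,W,Z)\|_q\le C(q|I|^\gamma)^32^{-\theta(n-m)}.
\end{equation*}
\end{lemma}

\begin{proof}
If $g$ is a step function on a fixed dissection, with values depending on
$(Y,Z)$, then conditioning on $(Y,Z)$ gives
$\|\int g\,dW\|_q\le Mq\,\||g|_R\|_q$. Now
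\begin{equation*}
\int_IY^{(n)}_{s,u}Z^{(n)}_{s,u}\,dW^{(n)}_u=\int_If_n\,dW,
\end{equation*}
where $f_n$ is obtained by averaging the integrand over each interval in $\cD_n$.
On either half of the $k$-th cell, both $f_n$ and $f_{n+1}$ are equal to
$Y_{s,t_k}Z_{s,t_k}$ plus a linear combination of the products
\begin{equation*}
Y_{s,t_k}Z_J,\qquad Z_{s,t_k}Y_J,\qquad Y_{J'}Z_J ,
\end{equation*}
where $J,J'$ are halves of this cell. The coefficients are numerical constants,
independent of $k$. So $f_{n+1}-f_n$ is a fixed linear combination of functions
covered by Lemma \ref{key} with $e=2$. The same reasoning, with $e=1$, applies to
$\int_IY^{(n)}_{s,u}dW^{(n)}_u$ and gives the first bound. The second follows,
because the triple integral of $dy\,dw\,dz$ over $I$ equals
\begin{equation*}
\int_Iy_{s,u}z_{u,t}\,dw_u=z_I\int_Iy_{s,u}\,dw_u-\int_Iy_{s,u}z_{s,u}\,dw_u .
\end{equation*}
\end{proof}

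\subsection{Dependent Components}

A process $X$ in $\R^d$ will be called \textit{admissible}, with constants
$M,\kappa>0$, if its components are dominated with constant $M$ by some $R$
satisfying (\ref{R}), and one of the following holds.
\begin{enumerate}
\item[(A)] The components are independent.
\item[(B)] $X$ is centered and log-concave, and for all dyadic $I$ of length
$2^{-m}$, all $n\ge m$ and $|w|\in\{2,3\}$,
\begin{equation}\label{mean}
\big|\E\big[\X^{(n+1),w}_I-\X^{(n),w}_I\big]\big|\le
M|I|^{\gamma|w|}2^{-\kappa(n-m)}.
\end{equation}
\end{enumerate}
For case (B) we need two results from convex geometry, in which $c$ is a
universal constant. Let $\xi$ be a centered log-concave vector in $\R^N$ with
identity covariance. By Klartag \cite{Kl}, every smooth $F$ satisfies
\begin{equation}\label{kls}
\mathrm{Var}\,F(\xi)\le c\log(N+1)\,\E|\nabla F(\xi)|^2 .
\end{equation}
By Carbery and Wright \cite{CW}, every polynomial $F$ of degree $k$ satisfies
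\begin{equation}\label{cw}
\|F(\xi)\|_q\le(cq)^k\|F(\xi)\|_2,\qquad q\ge2 .
\end{equation}

\begin{proposition}\label{dyadic}
Let $X$ be admissible and set $X^{(-1)}=0$. For every dyadic $I$ of length
$2^{-m}$, all $n\ge-1$, $1\le|w|\le3$ and $q\ge2$,
\begin{equation*}
\big\|\X^{(n+1),w}_I-\X^{(n),w}_I\big\|_q\le
C(q|I|^\gamma)^{|w|}2^{-\theta|n-m|}.
\end{equation*}
\end{proposition}

\begin{proof}
If $n<m$, both interpolations are linear on $I$. Their iterated integrals are
then multiples of products of increments, and each increment has $L^{3q}$-norm at
most $Cq2^{n-m}2^{-\gamma n}=Cq|I|^\gamma2^{-(1-\gamma)(m-n)}$. From now on
$n\ge m$, so that the first level and the constant words contribute nothing.

\underline{Case (A).} Lemma \ref{middle} covers the words $ij$ with $i\ne j$, and
the words $ijk$ with $j\notin\{i,k\}$. The words $iij$ and $jii$ reduce to these
by (\ref{shuffle}):
\begin{align*}
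2\Delta(X^i,X^i,X^j)&=X^i_I\,\Delta(X^i,X^j)-\Delta(X^i,X^j,X^i),\\
2\Delta(X^j,X^i,X^i)&=X^i_I\,\Delta(X^j,X^i)-\Delta(X^i,X^j,X^i).
\end{align*}

\underline{Case (B).} By (\ref{cw}) we may take $q=2$. The increments of $X$ over
the intervals in $\cD_{n+1}$ are linear functions of a centered log-concave
vector $\xi$ with identity covariance, of dimension at most $d2^{n-m+1}$. For
$w=ijk$ write the trilinear form $\Delta$ in these coordinates,
\begin{equation*}
F(\xi)=\Delta(X^i,X^j,X^k)=\sum_{a,b,c}T_{abc}\,\xi_a\xi_b\xi_c .
\end{equation*}
We apply (\ref{kls}) to $F$ and then to its derivatives, as in \cite{AW}. Since
$\E\nabla^2F=0$, we get
\begin{equation}\label{iterate}
\|F\|_2\le C(1+n-m)^{3/2}\big(|\E F|+|\E\nabla F|+|T|_{\ell^2}\big).
\end{equation}
The prefactor is absorbed by decreasing $\theta$. It remains to bound each term
in the bracket by $C|I|^{3\gamma}2^{-\theta(n-m)}$.

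For $\E F$ this is (\ref{mean}). Next, $|T|_{\ell^2}$ is the $L^2$-norm of
$\Delta$ evaluated at independent copies of $X^i,X^j,X^k$, so Lemma \ref{middle}
applies. Finally $\E\partial_aF=\sum_b(T_{abb}+T_{bab}+T_{bba})$. Let $\hat X$ be
an independent copy of $X$, and let $\hat\E$ integrate over $\hat X$ only. Then
$|\E\nabla F|$ is at most the sum of the $L^2$-norms of
\begin{equation*}
\hat\E\Delta(X^i,\hat X^j,\hat X^k),\qquad
\hat\E\Delta(\hat X^i,X^j,\hat X^k),\qquad
\hat\E\Delta(\hat X^i,\hat X^j,X^k).
\end{equation*}
The second is bounded by Lemma \ref{middle}. By (\ref{shuffle}) and (\ref{mean}),
the first reduces to expressions of the second and third kind.

The third equals $\int_I(f_{n+1}-f_n)\,dX^k$, where $f_\nu$ is the deterministic
step function obtained by averaging $u\mapsto\E\X^{(\nu),ij}_{s,u}$ over each
interval in $\cD_\nu$. We must therefore bound $|f_{n+1}-f_n|_R$. For $u$ in the
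$l$-th cell and $\nu\in\{n,n+1\}$, Chen's relation gives
\begin{equation*}
\X^{(\nu),ij}_{s,u}=\X^{(\nu),ij}_{s,t_l}+X^i_{s,t_l}\X^{(\nu),j}_{t_l,u}
+\X^{(\nu),ij}_{t_l,u}.
\end{equation*}
After averaging, the last two terms give a fixed linear combination of functions
$\E g$, with $g$ as in Lemma \ref{key} and $e=2$. They obey the required bound,
since $|\E g|_R\le\E|g|_R$. The first term contributes the step function with
value $\delta_{[s,t_l]}$ on the $l$-th cell, where
\begin{equation*}
\delta_J=\E\big[\X^{(n+1),ij}_J-\X^{(n),ij}_J\big].
\end{equation*}
By Chen's relation $\delta$ is additive on unions of cells. By (\ref{binary}),
this step function is $\sum_{r=m}^{n-1}\sum_{L\in\cD_r}\delta_{L^-}1_{L^+}$. The
Cauchy-Schwarz inequality, (\ref{R}) and (\ref{mean}) give
\begin{equation*}
\Big|\sum_{L\in\cD_r}\delta_{L^-}1_{L^+}\Big|_R
\le|I|^\gamma\Big(\sum_{L\in\cD_r}\delta_{L^-}^2\Big)^{1/2}
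\le C|I|^{3\gamma}2^{-(2\gamma-1/2)(r-m)}2^{-\kappa(n-r)}.
\end{equation*}
As $2\gamma>1/2$, the sum over $r$ decays geometrically in $n-m$.

For $w=ij$ the polynomial $F$ is quadratic and $\E\nabla F=0$. Then
(\ref{iterate}), (\ref{mean}) and the first bound of Lemma \ref{middle} suffice.
\end{proof}

\subsection{Uniform Bounds and Convergence}

\begin{theorem}\label{uniform}
If $X$ is admissible, then $\X^{(n)}$ converges almost surely in $\cC^\alpha$.
The limit $\X$ satisfies, for all $q\ge2$,
\begin{equation*}
\big\|\varrho_\alpha(\X^{(n)},\X)\big\|_q\le C_q2^{-\theta n},\qquad
\big\|\,\|\X\|_\alpha\big\|_q\le Cq ,
\end{equation*}
where $C_q$ depends on $q$ and on the same parameters as $C$.
\end{theorem}

\begin{proof}
Let $\beta=(\alpha+\gamma)/2$ and decrease $\theta$ so that
$\theta\le\gamma-\beta$. The bound of Proposition \ref{dyadic} is then at most
$C(q|I|^\beta)^{|w|}2^{-\theta n}$. Put
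\begin{equation*}
U_{n,k}=\max_{|w|=k}\ \sup_{I\text{ dyadic}}|I|^{-\alpha k}
\big|\X^{(n+1),w}_I-\X^{(n),w}_I\big|,\qquad
\Lambda=\max_{k\le3}\Big(\sum_{n\ge-1}U_{n,k}\Big)^{1/k}.
\end{equation*}
We may assume $q\ge2/(\beta-\alpha)$. Then
\begin{equation*}
\|U_{n,k}\|_q\le Cq^k2^{-\theta n}\sum_{m\ge0}2^{m/q}2^{-(\beta-\alpha)m}
\le Cq^k2^{-\theta n},
\end{equation*}
and so $\|\Lambda\|_q\le Cq$. An interval $J$ with dyadic rational endpoints is a
union of consecutive dyadic intervals $I$, at most two of each length, so that
$\sum|I|^\alpha\le C|J|^\alpha$. Expanding by Chen's relation along this
decomposition, and using continuity for general $J$, we find
\begin{equation*}
\|\X^{(n)}\|_\alpha\le C\Lambda,\qquad
\varrho_\alpha(\X^{(n+1)},\X^{(n)})\le C(1+\Lambda)^2\max_kU_{n,k}.
\end{equation*}
Summation over $n$ completes the proof.
\end{proof}

The next statement corresponds to the continuity estimate of \cite{FV1}, which
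concerns jointly Gaussian signals. Here there is no condition on the joint law,
and the dominating covariance may differ from one signal to another.

\begin{theorem}\label{stable}
Let $X,Y,X_1,X_2,\dots$ be admissible with the same constants. Then
\begin{equation*}
\E\,\varrho_\alpha(\X,\Y)\le C\sup_t\|X_t-Y_t\|_2^\theta .
\end{equation*}
If $X_N\to X$ in probability at each time, then $\varrho_\alpha(\X_N,\X)\to0$ in
every $L^q$. If $X_N\to X$ in finite-dimensional distributions, then
$\X_N\to\X$ in law in $\cC^\alpha$.
\end{theorem}

\begin{proof}
For Lipschitz paths, multilinearity gives
\begin{equation*}
\varrho_\alpha(S_3(x),S_3(y))\le C\,\mathrm{Lip}(x-y)\,
(1+\mathrm{Lip}\,x+\mathrm{Lip}\,y)^2 .
\end{equation*}
Let $\varepsilon=\sup_t\|X_t-Y_t\|_2$. We have
$\|\mathrm{Lip}(X^{(n)}-Y^{(n)})\|_2\le C2^{3n/2}\varepsilon$, and the Lipschitz
constants of $X^{(n)}$ and $Y^{(n)}$ have $L^4$-norm at most $C2^{5n/4}$. With
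Theorem \ref{uniform} this gives
$\E\varrho_\alpha(\X,\Y)\le C(2^{-\theta n}+2^{4n}\varepsilon)$, and we optimize
over $n$.

For the other assertions, note that $\X_N^{(n)}$ is a continuous function of
finitely many values of $X_N$, and that it approximates $\X_N$ uniformly in $N$.
This gives convergence in probability, respectively in law. The uniform moment
bounds upgrade the former to convergence in $L^q$.
\end{proof}

Applied to deterministic signals, these two theorems show that $S_3$ maps $\cH$
continuously into $\cC^\alpha$.

\medskip

\begin{proof}[Proof of Theorem \ref{main} (i), (ii)]
The process $X$ is admissible of type (A), so (i) follows from Theorem
\ref{uniform}. Let $X^i_N=\sum_{k\le N}\tilde h^i_kh^i_k$. Elements of the spaces
$\mathcal L_i$ are jointly log-concave, because log-concavity passes to weak
limits. Moreover $\int f\,dX^i_N$ is an orthogonal projection of $\int f\,dX^i$.
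Hence $X_N$ is log-concave and satisfies (\ref{cov}) with the same $K$ and $R$.
It has independent components and converges to $X$ in $L^2$ at each time, so
Theorem \ref{stable} applies.

The conditional expectations $\E[X^i|\mathcal F^i_N]$, taken in $C[0,1]$, are
independent. They are uniformly dominated by Jensen's inequality, and they
converge at each time by the martingale convergence theorem. Theorem
\ref{stable} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dependent}]
Jensen's inequality shows that (a) implies (b). Assume (b). Condition (\ref{R})
remains true when $\rho$ is increased, so we may suppose $\gamma\le\beta$. Then
(\ref{mean}) holds for suitable $M$ and $\kappa$. Thus $X$ is admissible of type
(B), and Theorem \ref{uniform} gives (a).

Suppose that $X$ is symmetric with uncorrelated components. Then the left side of
(\ref{mean}) vanishes, for $|w|=3$ by symmetry and for $|w|=2$ by the absence of
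correlation. The Karhunen-Loeve approximations are again symmetric and
log-concave with uncorrelated components. The previous proof therefore applies,
with type (B) in place of type (A).
\end{proof}

\begin{remark}\label{tents}
In \cite[Remark 4]{FV2} it is asked whether Karhunen-Loeve projections decrease
the $\rho$-variation of a covariance. For $\rho<2$ this fails even up to a
constant, so it matters that (\ref{cov}) is only an inequality between quadratic
forms.

Let $h_1,\dots,h_N$ be continuous paths of total variation at most $a$, with
$h_kh_l=0$ for $k\ne l$. At most two of them have a nonzero increment over any
given interval. Hence, for $r\ge1$,
\begin{equation}\label{disjoint}
\Big|\sum_kx_kh_k\Big|_{r\text{-var}}\le2a|x|_{\ell^r},\qquad
\Big|\sum_kh_k\otimes h_k\Big|_{r\text{-var}}\le2a^2N^{1/r}.
\end{equation}
For tents of height $N^{-\gamma}$, the covariance $\sum h_k\otimes h_k$ thus has
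$\rho$-variation at most $8$. Let $N$ be a power of two and $Q$ a symmetric
Hadamard matrix. Then $P=(1+N^{-1/2}Q)/2$ is an orthogonal projection, and
$\sum P_{kl}h_k\otimes h_l$ has $\rho$-variation at least
$\frac12(N-1)^{1/\rho}N^{-1/2}$, which is unbounded.
\end{remark}

\section{Support Theorem for Log-Concave Signals}

The assumptions of Theorem \ref{main} are in force. The three lemmas concern a
single component, and we drop the index $i$ in them. Let $\mu$ be the law of this
component on $E=C[0,1]$. A \textit{barycenter} is a path $\E[\phi(X)X]$, where
$\phi$ is a bounded probability density with respect to $\mu$.

\begin{lemma}\label{bary}
The barycenters belong to $\cH$, and their closure in $\cH$ is $\cK$.
\end{lemma}

\begin{proof}
The path $h=\E[\phi(X)X]$ is the element of $\cH$ for which $\tilde h$ is the
orthogonal projection of $\phi(X)$ onto $\mathcal L$. Thus
$\langle g,h\rangle=\E[\phi(X)\tilde g]$, and the supremum of this quantity over
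$\phi$ is $\esssup\tilde g$. The barycenters form a convex set, so the claim
follows from the Hahn-Banach theorem.
\end{proof}

The following coupling form of the Brunn-Minkowski inequality is, in finite
dimensions, a consequence of McCann's displacement interpolation \cite{Mc}.

\begin{lemma}[Coupling]\label{coupling}
Let $N$ be a power of two, and let $\mu_1,\dots,\mu_N$ be probability measures on
$E$ with $\mu_l\le b\mu$ for a constant $b$. They admit a coupling
$(Z_1,\dots,Z_N)$ such that the law of $(Z_1+\dots+Z_N)/N$ is at most $b\mu$.
\end{lemma}

\begin{proof}
Let $N=2$, and first replace $E$ by a finite-dimensional space. On the affine
hull of its support, $\mu$ has a log-concave density $p$, and $\mu_1,\mu_2$ have
densities $p_1,p_2\le bp$. Let $T$ be the gradient of a convex function which
transports $\mu_1$ to $\mu_2$, and put $S(x)=(x+T(x))/2$. By \cite{Mc}, the image
of $\mu_1$ under $S$ has a density $\bar p$, and for $\mu_1$-almost every $x$,
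\begin{equation*}
p_1(x)=p_2(T(x))\det DT(x)=\bar p(S(x))\det\frac{1+DT(x)}2 .
\end{equation*}
Here $DT$ is the Aleksandrov Hessian, a nonnegative symmetric matrix. Since
$\det\frac{1+DT}2\ge(\det DT)^{1/2}$, we obtain
\begin{equation*}
\bar p(S(x))\le\sqrt{p_1(x)\,p_2(T(x))}\le b\sqrt{p(x)\,p(T(x))}\le b\,p(S(x)).
\end{equation*}
This is the claim in finite dimensions.

On $E$, let $P_n$ be evaluation at the multiples of $2^{-n}$. Couple $P_n\mu_1$
and $P_n\mu_2$ as above, and use conditional laws to extend this to a coupling
$\pi_n$ of $\mu_1$ and $\mu_2$. The law $\nu_n$ of the midpoint satisfies
$P_m\nu_n\le bP_m\mu$ for $m\le n$. The $\pi_n$ have fixed marginals, so a
subsequence converges weakly to a coupling. Its midpoint law $\nu$ satisfies
$P_m\nu\le bP_m\mu$ for every $m$. The maps $P_m$ generate an increasing sequence
of $\sigma$-algebras whose union generates the Borel sets, so $\nu\le b\mu$.

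For larger $N$, couple each half of the measures by induction. Then couple the
two resulting averages by the case $N=2$, and glue these couplings together.
\end{proof}

\begin{lemma}\label{concentrate}
Let $h$ be a barycenter. There are processes $Y_N$, indexed by the powers of two,
which are dominated with a common constant, have laws absolutely continuous with
respect to $\mu$, and converge to $h$ in probability at each time.
\end{lemma}

\begin{proof}
Write $h=\E[\phi(X)X]$ and $\mu'=\phi\mu$. Partition $E$ into countably many
Borel sets of diameter at most $1/N$, and discard those of $\mu'$-measure zero.
Let $W_1,\dots,W_N$ be independent with law $\mu'$, and let $A_l$ be the set
containing $W_l$. Given $A_1,\dots,A_N$, the measures $\mu'(\,\cdot\,|A_l)$ are
bounded by a multiple of $\mu$. We sample $(Z_1,\dots,Z_N)$ from their coupling
in Lemma \ref{coupling} and put
\begin{equation*}
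Y_N=\frac{Z_1+\dots+Z_N}N .
\end{equation*}
The law of $Y_N$ is a countable mixture of measures which are absolutely
continuous with respect to $\mu$. Both $Z_l$ and $W_l$ lie in $A_l$, so $Y_N$ is
within $1/N$ of $(W_1+\dots+W_N)/N$ in the uniform norm. By the law of large
numbers, $Y_N$ tends to $h$ in probability at each time.

Finally, each $Z_l$ has unconditional law $\mu'$. By Minkowski's inequality,
\begin{equation*}
\Big\|\int f\,dY_N\Big\|_q\le\Big\|\int f\,dZ_1\Big\|_q
\le(\sup\phi)^{1/q}\Big\|\int f\,dX\Big\|_q .
\end{equation*}
This gives domination with a constant independent of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
Choose finite $\sigma$-algebras $\mathcal F^i_N\uparrow\sigma(X^i)$. Almost
surely $\E[X^i|\mathcal F^i_N]$ is a barycenter, so it lies in $\cK_i$. By part
(ii), $\X$ is a limit in probability of random elements of $S_3(\cK)$. Hence
$\supp\X\subset\overline{S_3(\cK)}$.

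Conversely, let $h=(h^1,\dots,h^d)$, where each $h^i$ is a barycenter. Apply
Lemma \ref{concentrate} to each component, independently. We obtain processes
$Y_N$ in $\R^d$ which are admissible of type (A) with common constants. Their
laws are absolutely continuous with respect to the law of $X$, since both are
product measures. Consider the Borel set of paths $x$ for which $S_3(x^{(n)})$
converges to a point of $\supp\X$. It contains $X$ almost surely, and therefore
also $Y_N$. In other words, $\Y_N\in\supp\X$ almost surely. By Theorem
\ref{stable}, $\Y_N\to S_3(h)$ in probability. The support is closed, so it
contains $S_3(h)$. Lemma \ref{bary} and the continuity of $S_3$ on $\cH$ extend
this to all $h\in\cK$.
\end{proof}

The solution map of (\ref{rde}) is continuous \cite{Ly,FVb}. Consequently, for a
fixed starting point, the support of the solution in $\alpha$-H\"older topology
is the closure of the set of solutions of the Young equations
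\begin{equation*}
dy=V(y)\,dh,\qquad h\in\cK .
\end{equation*}

As an example, let each component be $\sum_k\xi_kh_k$, where $(h_k)$ is an
orthonormal basis of the Cameron-Martin space of fractional Brownian motion with
Hurst parameter $\gamma$. Let the $\xi_k$ be independent, centered and
log-concave, of variance one, with supports $\Sigma_k$. Testing against
$\pm h_k$, and using densities which depend on finitely many coefficients, we
find
\begin{equation*}
\cK_i=\Big\{\sum_kx_kh_k:\ x\in\ell^2,\ x_k\in\Sigma_k\text{ for all }k\Big\}.
\end{equation*}
With two-sided exponential coefficients, $\X$ has the same support as the
fractional Brownian rough path. With uniform coefficients, the controls are
confined to a cube. If moreover the basis comes from orthonormalizing the values
at dyadic times, the $\xi_k$ are continuous functionals which separate paths, and
no nonzero translation preserves the null sets of $X$.

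\begin{remark}
For Gaussian $X$, part (iii) is the statement of \cite[Theorem 10]{FV2}. It is
derived there from an abstract criterion, \cite[Proposition 13]{FV2}, which needs
an additional hypothesis. Indeed, the functional
$\varphi(x)=\tilde h_1(x)\exp(-\sum_k\tilde h_k(x)^2)$ on an infinite-dimensional
Gaussian space satisfies its assumptions and vanishes almost surely, while
$\varphi(h_1)\neq0$. The proof above does not use that criterion, and it covers
the whole range $\rho<2$.
\end{remark}

\section{Failure of the Support Theorem beyond $\rho=2$}

We now prove Theorem \ref{counter}. Let $(\varphi,\psi)$ be the closed polygon
whose values at the times $0,\frac18,\dots,1$ are
\begin{equation*}
\varphi:\ 0,\tfrac12,1,\tfrac12,0,\tfrac12,1,\tfrac12,0;\qquad
\psi:\ 0,1,0,0,0,-1,0,0,0 .
\end{equation*}
It traces a triangle and then its mirror image. A direct computation gives
\begin{equation}\label{loop}
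\int\psi\,d\varphi=0,\qquad 3\int\varphi\psi^2\,d\varphi=1 .
\end{equation}
For $j\ge1$ let $N_j=2^j$ and $a_j=(j^2/N_j)^{1/4}$. Take independent standard
normal variables $\xi_{j,k},\eta_{j,k}$ with $1\le k\le N_j$, and set
$\xi_{0,1}=\eta_{0,1}=0$. Divide $I_j=[2^{-j},2^{1-j}]$ into $2N_j$ equal blocks.
On block $2k-1$, the process $X$ runs through the loop
\begin{equation*}
a_j\,(\xi_{j,k}\,\varphi,\ \eta_{j,k}\,\psi),
\end{equation*}
with time rescaled linearly. On block $2k$ it runs backwards through the loop
\begin{equation*}
a_j\,(\xi_{j-1,l}\,\varphi,\ \eta_{j-1,l}\,\psi),\qquad l=\lceil k/2\rceil .
\end{equation*}
With $X_0=0$, this is a continuous centered Gaussian process with independent
components.

\medskip

\begin{proof}[Proof of Theorem \ref{counter}]
\underline{Regularity.} We have $X^1=\sum\xi_{j,k}h_{j,k}$. For fixed $j$, the
paths $h_{j,k}$ live on different blocks and have total variation at most $Ca_j$.
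The same holds for $X^2$. By (\ref{disjoint}), the $r$-variation of the
covariance is at most $C\sum_ja_j^2N_j^{1/r}$, which is finite for $r>2$. A
Cameron-Martin path is obtained by replacing $\xi,\eta$ with square summable
families. For $r\le2$, its $r$-variation is therefore at most a multiple of
$\sum_ja_jN_j^{1/r-1/2}$, which is finite for $r>4/3$.

\underline{Existence of the lift.} Fix $4<p<5$. Let $V_j$ be the $p$-variation
over $I_j$ of the step-$4$ lift of $X|_{I_j}$, measured in the
Carnot-Carath\'eodory norm. Each block is a closed loop of zero area, so the
logarithm of its step-$4$ signature has components of degrees $3$ and $4$ only.
Such elements commute. Over a run of consecutive blocks the logarithms therefore
add up.

Let $j\ge2$ and group the blocks in fours. Different groups are independent. Each
group has mean zero logarithm, because reversing a loop changes the sign of its
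logarithm. Over a run of $m$ blocks, the component of degree $e\in\{3,4\}$ thus
has $L^q$-norm at most $C_qa_j^e\sqrt m$. So the Carnot-Carath\'eodory norm of
the increment has $L^q$-norm at most $C_qa_jm^{1/6}$. There are at most $4N_j^2$
runs. Given $\varepsilon>0$, the Borel-Cantelli lemma shows that almost surely,
for large $j$, each run of $m$ blocks has an increment of norm at most
$N_j^\varepsilon a_jm^{1/6}$, and each single loop has length at most
$N_j^\varepsilon a_j$. We split each interval of a dissection into a run and at
most two pieces of blocks. Since $p<6$, this gives
\begin{equation*}
V_j^p\le CN_j(N_j^\varepsilon a_j)^p=Cj^{p/2}N_j^{1+\varepsilon p-p/4}.
\end{equation*}
Taking $\varepsilon$ small, we see that $\sum V_j<\infty$ almost surely.

On $I_j$ we have $X^{(n)}=X$ if $n\ge2j+4$. If $j\le n<2j+4$, the second
component of $X^{(n)}$ vanishes on $I_j$, because $\psi$ vanishes at the
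multiples of $1/4$. The path then stays on a line, and its lift has $p$-variation
at most $3V_j$ there. On $[0,2^{-n}]$ it is zero. Consequently
\begin{equation*}
\sup_n\big\|S_4(X^{(n)})\big\|_{p\text{-var};[0,2^{-J}]}\le3\sum_{j>J}V_j
\longrightarrow0\qquad\text{as }J\to\infty,
\end{equation*}
while on $[2^{-J},1]$ the paths $X^{(n)}$ coincide with $X$ for large $n$. By
Chen's relation, $S_4(X^{(n)})$ is almost surely a Cauchy sequence in
$p$-variation. Let $\X$ be its limit.

\underline{The support.} For a geometric $p$-rough path $\mathbf x$ started at
zero, define
\begin{equation*}
\Phi(\mathbf x)=\sum_{j\ge1}\frac3{j^2}\int_{I_j}x^1(x^2)^2\,dx^1 .
\end{equation*}
The indefinite rough integral is a continuous function of $\mathbf x$ with values
in $C[0,1]$, and $\sum j^{-2}<\infty$. Hence $\Phi$ is continuous. Put
$u_0=0$ and $u_j=N_j^{-1}\sum_k\xi_{j,k}^2\eta_{j,k}^2$. By (\ref{loop}), the
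$j$-th term of $\Phi(\X)$ is $u_j-u_{j-1}$. The law of large numbers gives
\begin{equation*}
\Phi(\X)=\lim_{j\to\infty}u_j=1\qquad\text{almost surely.}
\end{equation*}
The same computation applies to $h\in\cH$. Its coefficients are square summable,
so $u_j\to0$ and $\Phi(S_4(h))=0$. Thus $\Phi=1$ on the support of $\X$, and
$\Phi=0$ on $\overline{S_4(\cH)}$.
\end{proof}

\end{document}
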